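\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Cc}{\mathcal C}

\title{A short proof of the multi-factor approximation\\ of rough volatility models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Rough volatility models are limits in law of Markovian multi-factor models, by a theorem of Abi Jaber and El Euch. We give a short proof of this theorem in its full generality. After an integration by parts, the variance is a weighted integral of the increments of the semimartingale that drives it. By convexity, the weights converge and are dominated by a fixed power function. Convergence of the variance then follows path by path from dominated convergence. The only a priori estimate needed is a H\"older bound on the semimartingale, which comes from the classical Gr\"onwall lemma.
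\end{abstract}

\section{Introduction}

Statistical evidence \cite{GJR} indicates that the volatility of financial assets has a H\"older regularity well below $1/2$. One way to build this into a model for a price $S$ and its variance $V$ is to set
\begin{equation}\label{rough}
dS_t=S_t\sqrt{V_t}\,dW_t,\qquad
V_t=V_0+\int_0^tK(t-s)\big((\theta(s)-\lambda V_s)\,ds+\sigma(V_s)\,dB_s\big),
\end{equation}
where $W$ and $B$ are correlated Brownian motions and $K$ is the fractional kernel with Hurst parameter $H\in(0,1/2)$:
\begin{equation}\label{laplace}
K(t)=\frac{t^{H-\frac12}}{\Gamma(H+1/2)}=\int_0^\infty e^{-\gamma t}\mu(d\gamma),\qquad
\mu(d\gamma)=\frac{\gamma^{-H-\frac12}\,d\gamma}{\Gamma(H+1/2)\Gamma(1/2-H)}.
\end{equation}
Replacing $\mu$ by a measure with $n$ atoms turns $K$ into a sum of exponentials $K^n$, and \eqref{rough} into a model $(S^n,V^n)$ which is Markovian in $n+1$ variables. The main result of Abi Jaber and El Euch \cite[Theorem 3.5]{AE} is that, for suitable atoms, these models are tight for the uniform topology and all their limit points solve \eqref{rough}. The function $\sigma$ need not be Lipschitz and $\theta$ may be unbounded.

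\medskip\noindent
The proof in \cite{AE} goes through a stability theorem for stochastic Volterra equations. That theorem uses resolvents of the second kind to bound moments. It identifies the limit with a resolvent of the first kind, the stochastic Fubini theorem and martingale representation. Its hypotheses are then checked by an $L^2$ estimate of $K^n-K$ and three lemmas on $K^n$ and $K^n*\theta$.

\medskip\noindent
Later works have lightened parts of this scheme. Abi Jaber, Cuchiero, Larsson and Pulido \cite{ACLP} avoid the resolvent of the first kind by integrating the equation in time, and obtain stability in $L^p$ spaces. Abi Jaber, Alfonsi and Szulda \cite{AAS} treat non-convolution kernels in the uniform topology, under a uniform bound on their $L^2$ increments. For monotone kernels such a bound is easier to check, see \cite[Section 2.2]{CKP}. For Lipschitz coefficients, strong error bounds are proved in \cite{AK,CKP}. All these arguments estimate moments of stochastic convolutions.

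\medskip\noindent
In this paper, the probabilistic estimate is made on the driving semimartingale
\begin{equation}\label{driver}
Z^n_t=\int_0^t(\theta(s)-\lambda V^n_s)\,ds+\int_0^t\sigma(V^n_s)\,dB_s,
\end{equation}
in which no kernel appears. With $Z^n_t=0$ for $t<0$, the variance is recovered by
\begin{equation}\label{idea}
V^n_t=V_0+\int_0^\infty(Z^n_t-Z^n_{t-u})\,k^n(u)\,du,\qquad k^n=-(K^n)'.
\end{equation}
We observe that $k^n\to-K'$ and $0\le k^n(u)\le c\,u^{H-3/2}$, by convexity. So $V^n$ is bounded in terms of a H\"older norm of $Z^n$, which closes an ordinary Gr\"onwall inequality for that norm. The same domination lets us pass to the limit in \eqref{idea}, uniformly in $t$. We need no resolvent, no stochastic Fubini theorem, no martingale representation, no $L^2$ increment bound for $K^n$, and no modulus of continuity for $K^n*\theta$ or $V^n$. No result of \cite{AE}, or of the theory of Volterra equations, is used. The method relies on the shape of the kernels, so it does not replace the stability theorems above for general $L^2$ kernels.

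\medskip\noindent
Several ingredients are borrowed. For the fractional kernel, \eqref{idea} is Marchaud's formula for a fractional derivative, whose action on H\"older functions goes back to Hardy and Littlewood, see \cite{SKM}. The closest earlier argument is that of Horvath, Jacquier, Muguruza and S{\o}jmark \cite{HJMS}, who obtain limit theorems for rough volatility by applying a fractional operator to drivers converging in H\"older norm. Their kernel is fixed and their driver does not depend on the variance, so that \eqref{rough} is not covered. In the Gaussian case, multi-factor approximations go back to \cite{CCM}, see also \cite{CP}, and Harms \cite{Harms} treats the factors pathwise by integration by parts. Dominated families of kernels appear in \cite{AK,CKP}. The bound $K^n\le K$ is the one-node case of a classical property of Gaussian quadrature, exploited for the fractional kernel in \cite{BB}. What we add is the combination: uniform domination in \eqref{idea}, used both to control the feedback of $V^n$ on $Z^n$ and to take the limit.

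\medskip\noindent
Section \ref{secDef} fixes the class of limiting models. Section \ref{secMain} introduces the approximations and states the theorem, followed by the two propositions behind it. These three statements are proved in Section \ref{secProofs}. Two classical tools are recalled in the Appendix.

\section{The class of rough volatility models}\label{secDef}

We fix $T,S_0>0$, $V_0,\lambda\ge0$, $\rho\in[-1,1]$ and $H\in(0,1/2)$. The function $\sigma:\R\to\R$ is continuous, has linear growth and vanishes at $0$. The function $\theta:[0,T]\to\R_+$ is measurable, and for each $\varepsilon>0$ there is a constant $C_\varepsilon$ such that
\begin{equation}\label{theta}
\theta(u)\le C_\varepsilon u^{-\frac12-\varepsilon},\qquad u\in(0,T].
\end{equation}
All filtered probability spaces carry a two-dimensional Brownian motion $(B,B^\perp)$, and $W=\rho B+\sqrt{1-\rho^2}B^\perp$.

\begin{definition}[Rough volatility models]\label{defRough}
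A rough volatility model is a continuous adapted process $(S,V)$ with values in $\R\times\R_+$, defined on some filtered probability space, which starts from $(S_0,V_0)$ and solves \eqref{rough} on $[0,T]$.
\end{definition}

This is \cite[Definition 2.1]{AE}. It suffices to check the equation for $V$ almost surely at each fixed time, since $V$ is then the continuous version of its right-hand side.

\section{Multi-factor approximation}\label{secMain}

\subsection{The approximating models}

Given positive weights $(c^n_i)_{1\le i\le n}$ and positive mean reversions $(\gamma^n_i)_{1\le i\le n}$, let
\[
K^n(t)=\sum_{i=1}^nc^n_ie^{-\gamma^n_it},\qquad t\ge0.
\]

\begin{definition}[Multi-factor models]\label{defMulti}
An $n$-factor model is a continuous adapted process $(S^n,V^n)$ with values in $\R\times\R_+$, defined on some filtered probability space, such that on $[0,T]$
\begin{gather*}
dS^n_t=S^n_t\sqrt{V^n_t}\,dW_t,\qquad
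V^n_t=V_0+\int_0^tK^n(t-s)\theta(s)\,ds+\sum_{i=1}^nc^n_iV^{n,i}_t,\\
dV^{n,i}_t=(-\gamma^n_iV^{n,i}_t-\lambda V^n_t)\,dt+\sigma(V^n_t)\,dB_t,\qquad V^{n,i}_0=0,\quad S^n_0=S_0.
\end{gather*}
\end{definition}

The models of \cite[Definition 3.2]{AE} are of this form. There $\sigma$ is also H\"older continuous of order at least $1/2$, which ensures strong existence and uniqueness. The convergence theorem takes the models as given, and we do not use this extra condition.

Solving the linear equations for $S^n$ and $V^{n,i}$ gives, with $Z^n$ as in \eqref{driver},
\begin{equation}\label{solved}
S^n_t=S_0\exp\Big(\int_0^t\sqrt{V^n_s}\,dW_s-\frac12\int_0^tV^n_s\,ds\Big),\qquad
V^n_t=V_0+\int_0^tK^n(t-s)\,dZ^n_s.
\end{equation}

\subsection{Approximating the fractional kernel from below}

The parameters are chosen as in \cite[Assumption 3.1]{AE}.

\begin{assumption}\label{assump}
There are numbers $0=\eta^n_0<\eta^n_1<\dots<\eta^n_n$ such that
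\begin{equation}\label{bary}
c^n_i=\int_{\eta^n_{i-1}}^{\eta^n_i}\mu(d\gamma),\qquad
\gamma^n_i=\frac1{c^n_i}\int_{\eta^n_{i-1}}^{\eta^n_i}\gamma\,\mu(d\gamma),
\end{equation}
and, as $n\to\infty$,
\[
\eta^n_n\to\infty,\qquad
D_n:=\sum_{i=1}^n\int_{\eta^n_{i-1}}^{\eta^n_i}(\gamma-\gamma^n_i)^2\mu(d\gamma)\to0.
\]
\end{assumption}

\begin{lemma}\label{kernel}
Under Assumption \ref{assump}, $0\le K^n(t)\le K(t)$ and $K^n(t)\to K(t)$ for every $t>0$.
\end{lemma}

\begin{proof}
By Taylor's formula, for $\gamma\ge0$,
\[
0\le e^{-\gamma t}-e^{-\gamma^n_it}+te^{-\gamma^n_it}(\gamma-\gamma^n_i)\le\frac{t^2}2(\gamma-\gamma^n_i)^2.
\]
Integrate against $\mu$ over $[\eta^n_{i-1},\eta^n_i]$. The linear term vanishes by \eqref{bary}. Summing over $i$ and using \eqref{laplace}, we find
\[
0\le K(t)-K^n(t)\le\frac{t^2}2D_n+\int_{\eta^n_n}^\infty e^{-\gamma t}\mu(d\gamma)\longrightarrow0.\qedhere
\]
\end{proof}

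\subsection{The convergence theorem}

\begin{theorem}[Abi Jaber and El Euch]\label{main}
Let Assumption \ref{assump} hold and, for each $n\ge1$, let $(S^n,V^n)$ be an $n$-factor model. Then the laws of $(S^n,V^n)$ are tight on $C([0,T],\R^2)$ with the uniform topology, and each of their limit points is the law of a rough volatility model.
\end{theorem}

In particular, the whole sequence converges in law if uniqueness in law holds for \eqref{rough}.

\subsection{Pathwise stability of the convolution}

Let $\Cc$ be the space of continuous functions $z:[0,T]\to\R$ with $z_0=0$, with the uniform norm $\|\cdot\|_\infty$. We extend such functions by $0$ to negative times. We fix once and for all
\[
p>\frac3H,\qquad\alpha=\frac12-\frac3p\in\Big(\frac12-H,\frac12\Big),
\]
and write
\[
\|z\|_{\alpha,t}=\sup_{0\le r<s\le t}\frac{|z_s-z_r|}{(s-r)^\alpha},\qquad\|z\|_\alpha=\|z\|_{\alpha,T},
\]
with $\|z\|_{\alpha,0}=0$. Let $k^n=-(K^n)'$ and $k=-K'$. For $z\in\Cc$, define
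\[
I^nz(t)=\int_0^\infty(z_t-z_{t-u})\,k^n(u)\,du=K^n(0)z_t-\int_0^tk^n(t-s)z_s\,ds.
\]
The two expressions agree because $\int_0^\infty k^n=K^n(0)$. The second shows that $I^n$ maps $\Cc$ continuously into itself. By integration by parts, it also shows that
\begin{equation}\label{ibp}
I^nZ(t)=\int_0^tK^n(t-s)\,dZ_s
\end{equation}
for any continuous semimartingale $Z$ with $Z_0=0$. Hence \eqref{solved} gives
\begin{equation}\label{pathV}
V^n=V_0+I^nZ^n.
\end{equation}
Theorem \ref{main} rests on one deterministic statement and one moment bound.

\begin{proposition}\label{pathwise}
Let Assumption \ref{assump} hold.
\begin{enumerate}
\item[(a)] There is a constant $c$ such that $|I^nz(t)|\le c\|z\|_{\alpha,t}$ for all $n\ge1$, $z\in\Cc$ and $t\in[0,T]$.
\item[(b)] If $z^n\to z$ in $\Cc$ and $\sup_n\|z^n\|_\alpha<\infty$, then $\|z\|_\alpha<\infty$ and $I^nz^n$ converges uniformly to
\[
Iz(t):=\int_0^\infty(z_t-z_{t-u})\,k(u)\,du.
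\]
The same holds along subsequences.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{moment}
In the setting of Theorem \ref{main}, $\sup_n\E[\|Z^n\|_\alpha^p]<\infty$.
\end{proposition}

\section{Proofs}\label{secProofs}

The letter $c$ stands for finite constants that depend only on $p$ and on the data of Section \ref{secDef}.

\subsection{Proof of Proposition \ref{pathwise}}

Since $K^n$ is convex and decreasing,
\[
0\le\frac{K^n(u)-K^n(u+h)}h\le k^n(u)\le\frac{K^n(u-h)-K^n(u)}h,\qquad0<h<u.
\]
We combine this with Lemma \ref{kernel} in two ways: by taking $h=u/2$, and by letting $n\to\infty$ and then $h\to0$. This gives
\begin{equation}\label{dom}
0\le k^n(u)\le\frac2uK\Big(\frac u2\Big)=c\,u^{H-\frac32},\qquad k^n(u)\to k(u),\qquad u>0.
\end{equation}
The function $w(u)=(u\wedge T)^\alpha u^{H-3/2}$ is integrable on $(0,\infty)$, because $\alpha>1/2-H$ and $H<1/2$. Since $|z_t-z_{t-u}|\le\|z\|_{\alpha,t}(u\wedge T)^\alpha$, part (a) follows.

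In (b), we have $\|z\|_\alpha\le\sup_n\|z^n\|_\alpha$, so $Iz$ is well defined, and
\[
\|I^nz^n-Iz\|_\infty\le\int_0^\infty\sup_{t\in[0,T]}\big|(z^n_t-z^n_{t-u})k^n(u)-(z_t-z_{t-u})k(u)\big|\,du.
\]
By \eqref{dom}, the integrand tends to $0$ for every $u>0$ and is bounded by a fixed multiple of $w$. Dominated convergence gives (b).\qed

\subsection{Proof of Proposition \ref{moment}}

Let $\Theta_t=\int_0^t\theta(u)\,du$. By \eqref{theta}, $\theta(u)\le c\,u^{\alpha-1}$. Hence $0\le\Theta_s-\Theta_r\le c(s^\alpha-r^\alpha)\le c(s-r)^\alpha$ for $r<s$, that is, $\|\Theta\|_\alpha\le c$.

Fix $n$ and $R>V_0$, and set
\[
\tau=T\wedge\inf\{t:V^n_t\ge R\},\qquad f(t)=\E\big[\|Z^n\|^p_{\alpha,t\wedge\tau}\big].
\]
For a given $t$, let $Y_s=(Z^n-\Theta)_{s\wedge t\wedge\tau}$. The Burkholder--Davis--Gundy and H\"older inequalities and the linear growth of $\sigma$ give, for $r,s\in[0,T]$,
\[
\E[|Y_s-Y_r|^p]\le c\,|s-r|^{\frac p2-1}\,\E\int_0^{t\wedge\tau}(1+|V^n_u|^p)\,du.
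\]
We chose $\alpha$ so that $p/2-1=\alpha p+2$. Taking expectations in the Garsia--Rodemich--Rumsey inequality \eqref{GRR} for $Y$ therefore yields
\[
f(t)\le c\,\|\Theta\|_\alpha^p+c\,\E[\|Y\|_\alpha^p]\le c+c\,\E\int_0^{t\wedge\tau}|V^n_u|^p\,du.
\]
In particular $f$ is bounded, by the definition of $\tau$. By \eqref{pathV} and Proposition \ref{pathwise}(a), $|V^n_u|\le V_0+c\|Z^n\|_{\alpha,u}$, so
\[
f(t)\le c+c\int_0^tf(u)\,du.
\]
Gr\"onwall's lemma bounds $f(T)$ independently of $n$ and $R$. As $V^n$ is continuous, almost surely $\tau=T$ for all large $R$, and we conclude by monotone convergence.\qed

\subsection{Proof of Theorem \ref{main}}

We show that every subsequence of $(S^n,V^n)$ has a further subsequence converging in law to a rough volatility model. This identifies all limit points. It also gives tightness, by Prokhorov's theorem on the Polish space $C([0,T],\R^2)$.

\paragraph{Convergence of the variance:}
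By Proposition \ref{moment} and the Arzel\`a--Ascoli theorem, the variables $(Z^n,B,B^\perp,\|Z^n\|_\alpha)$ are tight in $\Cc^3\times\R$. Along a further subsequence, Skorokhod's representation theorem provides copies of them that converge almost surely. The last coordinate is still the H\"older norm of the first, this norm being a Borel function on $\Cc$. Writing $(Z^n,B^n,B^{\perp,n})$ for the copies and $(Z,B,B^\perp)$ for their limit, we thus have, almost surely,
\[
(Z^n,B^n,B^{\perp,n})\to(Z,B,B^\perp)\ \text{ in }\Cc^3,\qquad\sup_n\|Z^n\|_\alpha<\infty.
\]
Let $\F^n$ and $\F$ be the augmented filtrations generated by these triples. The independence of the Brownian increments after time $t$ from the triple up to time $t$ is a property of the law, and it passes to weak limits. Hence $(B^n,B^{\perp,n})$ is an $\F^n$-Brownian motion and $(B,B^\perp)$ is an $\F$-Brownian motion.

On the new space, set $W^n=\rho B^n+\sqrt{1-\rho^2}B^{\perp,n}$, define $V^n$ by \eqref{pathV}, and define $S^n$ by \eqref{solved} with $W^n$ in place of $W$. By Remark \ref{transfer}, $(S^n,V^n)$ has its original law and \eqref{driver} holds with $B^n$ in place of $B$. Proposition \ref{pathwise}(b) gives, almost surely,
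\[
V^n\to V:=V_0+IZ\quad\text{uniformly on }[0,T].
\]
So $V$ is continuous and non-negative. Applied to the constant sequence $Z$, the same proposition gives
\begin{equation}\label{constant}
V_0+I^nZ\to V,
\end{equation}
which shows that $V$ is $\F$-adapted.

\paragraph{Convergence of the price:}
Apply Lemma \ref{integrals} to $(\sqrt{V^n},W^n)$. We obtain, uniformly in probability,
\[
S^n\to S:=S_0\exp\Big(\int_0^\cdot\sqrt{V_s}\,dW_s-\frac12\int_0^\cdot V_s\,ds\Big).
\]
Thus $(S^n,V^n)$ converges in law to $(S,V)$, and $dS_t=S_t\sqrt{V_t}\,dW_t$.

\paragraph{The equation for the variance:}
Apply Lemma \ref{integrals} to $(\sigma(V^n),B^n)$. Passing to the limit in \eqref{driver}, we get
\[
Z_t=\int_0^t(\theta(s)-\lambda V_s)\,ds+\int_0^t\sigma(V_s)\,dB_s.
\]
Fix $t\in(0,T]$. Since $V$ has bounded paths, $K\in L^2(0,T)$ and $\theta(s)\le c\,s^{\alpha-1}$, almost surely
\[
\int_0^tK(t-s)|\theta(s)-\lambda V_s|\,ds+\int_0^tK(t-s)^2\sigma(V_s)^2\,ds<\infty.
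\]
By Lemma \ref{kernel} and dominated convergence, the same expression with $K-K^n$ in place of $K$ tends to $0$ almost surely. Hence, by \eqref{ibp} and \eqref{doob},
\[
I^nZ(t)=\int_0^tK^n(t-s)\,dZ_s\longrightarrow\int_0^tK(t-s)\,dZ_s\quad\text{in probability}.
\]
Comparing with \eqref{constant} gives $V_t=V_0+\int_0^tK(t-s)\,dZ_s$ almost surely, which is the second equation in \eqref{rough}.\qed

\begin{remark}
Assumption \ref{assump} was used only through Lemma \ref{kernel}. For parameters given by \eqref{bary}, that lemma holds as soon as $\eta^n_n\to\infty$ and, for each $\gamma>0$, the length of the cell $[\eta^n_{i-1},\eta^n_i)$ containing $\gamma$ tends to $0$. Indeed $K^n\le K$ as before. If $\gamma^n(\gamma)$ denotes the node of that cell, then $K^n(t)=\int_0^{\eta^n_n}e^{-t\gamma^n(\gamma)}\mu(d\gamma)$, and Fatou's lemma gives $\liminf_nK^n(t)\ge K(t)$. Theorem \ref{main} therefore holds for all such partitions, for instance for $\eta^n_i=i\pi_n$ whenever $\pi_n\to0$ and $n\pi_n\to\infty$.
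\end{remark}

\section*{Appendix}
\appendix

\section{Two classical tools}

\subsection{The Garsia--Rodemich--Rumsey inequality}

For $p>1$ and $0<\alpha<1-1/p$, there is a constant $C_{\alpha,p}$ such that every continuous function $z:[0,T]\to\R$ satisfies
\begin{equation}\label{GRR}
\|z\|_\alpha^p\le C_{\alpha,p}\int_0^T\!\!\int_0^T\frac{|z_s-z_r|^p}{|s-r|^{\alpha p+2}}\,dr\,ds.
\end{equation}
See \cite{GRR} or \cite[Corollary A.2]{FV}. This is the deterministic form of Kolmogorov's continuity criterion.

\subsection{Convergence of Brownian integrals}

Let $\beta$ be a Brownian motion and $h$ a progressively measurable process with $\int_0^Th_s^2\,ds<\infty$ almost surely. Stopping when $\int_0^\cdot h_s^2\,ds$ exceeds $\delta$ and applying Doob's inequality gives, for $\varepsilon,\delta>0$,
\begin{equation}\label{doob}
\P\Big(\Big\|\int_0^\cdot h\,d\beta\Big\|_\infty>\varepsilon\Big)\le\frac\delta{\varepsilon^2}+\P\Big(\int_0^Th_s^2\,ds>\delta\Big).
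\end{equation}
The next lemma goes back to Skorokhod \cite{Sko}.

\begin{lemma}\label{integrals}
On one probability space, for each $n\in\mathbb N\cup\{\infty\}$, let $\beta^n$ be a Brownian motion for a filtration $\F^n$ and let $h^n$ be a continuous $\F^n$-adapted process. If $(h^n,\beta^n)\to(h^\infty,\beta^\infty)$ uniformly on $[0,T]$, almost surely, then $\int_0^\cdot h^n\,d\beta^n\to\int_0^\cdot h^\infty\,d\beta^\infty$ uniformly on $[0,T]$, in probability.
\end{lemma}

\begin{proof}
Let $t_j=jT/m$ and $h^{n,m}_t=h^n_{t_j}$ for $t\in[t_j,t_{j+1})$. For fixed $m$, the finite sums
\[
\int_0^th^{n,m}\,d\beta^n=\sum_{j=0}^{m-1}h^n_{t_j}\big(\beta^n_{t_{j+1}\wedge t}-\beta^n_{t_j\wedge t}\big)
\]
converge uniformly to $\int_0^th^{\infty,m}\,d\beta^\infty$, almost surely. A uniformly convergent sequence of continuous functions on $[0,T]$ is equicontinuous, so $\sup_{n\le\infty}\|h^{n,m}-h^n\|_\infty\to0$ almost surely as $m\to\infty$. By \eqref{doob}, for every $\varepsilon>0$,
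\[
\lim_{m\to\infty}\ \sup_{n\le\infty}\ \P\Big(\Big\|\int_0^\cdot(h^{n,m}-h^n)\,d\beta^n\Big\|_\infty>\varepsilon\Big)=0.
\]
The claim follows from the triangle inequality, letting $n\to\infty$ and then $m\to\infty$.
\end{proof}

\begin{remark}\label{transfer}
For continuous adapted $h$, this proof exhibits $\int_0^\cdot h\,d\beta$ as a limit in probability of fixed continuous functions of $(h,\beta)$. Hence, for any random variable $X$ with values in a Polish space, the law of $(X,h,\beta)$ determines that of $(X,\int_0^\cdot h\,d\beta)$.
\end{remark}

\end{document}
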